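\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dom}{\trianglerighteq}
\newcommand{\sdom}{\triangleright}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{An elementary approach to the characteristic-free resolutions of
Weyl modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that the Santana--Yudin complexes are
projective resolutions of Weyl modules over every commutative ring. One
exact sequence of divided powers takes the place of the vanishing theorems
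of Kempf and Woodcock.
\end{abstract}

\section*{Introduction}

The Schur algebra $S_R(n,r)$ turns questions about polynomial
representations of $\GL_n$ into questions about an algebra of finite rank
over the ground ring $R$ (see \cite{green,greencomb}). Much of its
representation theory is organized around the Weyl modules $W^R_\lambda$,
which are indexed by the partitions $\lambda$ of $r$ with at most $n$ parts.
Akin and Buchsbaum \cite{ab} sought finite resolutions of these modules,
defined over $\Z$, by direct sums of tensor products of divided powers of
$R^n$.

Santana and Yudin \cite{sy} found such resolutions for all $\lambda$. The
module $W^R_\lambda$ is induced from a rank one module $R_\lambda$ for the
Borel-Schur algebra $S_R^+(n,r)$, and their complex $B_*(W^R_\lambda)$ is
induced from the reduced bar resolution of $R_\lambda$. Their main theorem
\cite[Theorem~5.2]{sy} says that this complex is exact. Equivalently,
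\begin{equation}\label{eq:main}
\Tor_k^{S^+_R(n,r)}\bigl(S_R(n,r),R_\lambda\bigr)=0\qquad\text{for all }k>0.
\end{equation}
From it they derived a conjecture of Boltje and Hartmann \cite{bh} on
permutation resolutions for the symmetric group.

The earlier proofs of \eqref{eq:main} rely on substantial outside results.
In \cite{sy}, the basis theorem for Weyl modules and the universal
coefficient theorem reduce the problem to infinite fields, where Woodcock's
vanishing theorem \cite[Theorem~5.1]{woodcock} is invoked. Donkin, Santana
and Yudin \cite{dsy} gave another proof, which also covers quantised Schur
algebras. Working over a field, they show that the derived functors of
induction agree in the polynomial and the rational category. They then apply
the quantum form of Kempf's vanishing theorem \cite{kempf}, and finally
change the ground ring. Dai, Li and Liu \cite{dll} approach the quantised
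statement through quantum enveloping algebras.

In this paper we prove \eqref{eq:main} directly over $R$. The only tools are
the basic properties of $\Tor$ and the exact sequence
\[
0\to D_a(V_{i+1})\to D_a(V_i)\to D_{a-1}(V_i)\otimes V_i/V_{i+1}\to 0,
\]
where $V_1\supset V_2\supset\cdots$ is the standard flag in $R^n$ and $D_a$
is the $a$-th divided power. We use the sequence three times. First, it shows
that a tensor factor $V_i/V_{i+1}$ can be removed at the cost of lowering
$\lambda_i$ by one. Second, it gives the vanishing needed when the lowered
weight is no longer a partition. Third, it provides the inductive step in a
proof that every tensor product of divided powers of the $V_i$ is acyclic for
$-\otimes_{S_R^+(n,r)}R_\lambda$. The Schur algebra is a direct sum of such
products, so \eqref{eq:main} follows. No algebraic groups, tableaux or
changes of rings are involved, and the freeness of $W^R_\lambda$ over $R$
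comes out of the proof. We do not treat the quantised case.

Several of the ingredients have antecedents. The complexes are those of
\cite{sy}. The dual of the sequence above is used in \cite[\S5]{dsy}, and the
vanishing of $H_*(X\otimes N,\lambda)$ in our proof of
Proposition~\ref{shift} is a dual form of \cite[Lemma~5.1]{dsy}, proved by
essentially the same argument. The authors of \cite{dsy} acknowledge there
the influence of unpublished work of Woodcock. Proposition~\ref{wall} is the
analogue for Schur algebras of the fact that $\mathcal O(-1)$ has no
cohomology on the projective line, as exploited by Demazure \cite{demazure}
(see also \cite[II.5.4]{jantzen}). Combining that fact with an induction on
the degree is a known way to approach Kempf's theorem for $\GL_n$; compare
\cite{donkin}. What we add is the proof of Proposition~\ref{wall} by two
exact sequences with a common quotient, and an induction which never leaves
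the categories of modules over Borel-Schur algebras.

Sections~\ref{sec:schur} and~\ref{sec:bar} recall the algebras and the
complexes. Section~\ref{sec:tensor} sets up tensor products and the exact
sequence. The two auxiliary results are proved in Section~\ref{sec:two}, and
the main result, Theorem~\ref{main}, in Section~\ref{sec:induction}.

\section{Divided powers and Schur algebras}
\label{sec:schur}

In this section we fix notation and describe the Schur algebra and the
Borel-Schur algebra as divided powers of matrix algebras.

Throughout, $R$ is a commutative ring with identity, $n\ge1$ is fixed, and
unadorned tensor products are over $R$. For $r\ge0$, let $\Lambda(n;r)$ be
the set of $n$-tuples of non-negative integers with sum $r$, and let
$\Lambda^+(n;r)$ be the subset of weakly decreasing ones, the
\emph{partitions}. The $i$-th unit vector is $\eps_i$. We write
$\mu\dom\nu$ if $\mu_1+\dots+\mu_t\ge\nu_1+\dots+\nu_t$ for all $t$, and
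$\mu\sdom\nu$ if moreover $\mu\ne\nu$.

For a free $R$-module $V$ with a finite basis $(v_x)$, put
\[
D_a(V)=(V^{\otimes a})^{\Sigma_a},\qquad D_0(V)=R,
\]
where the symmetric group $\Sigma_a$ permutes the factors. The orbit sums
$v^{(\alpha)}$ form a basis of $D_a(V)$. Here $\alpha=(\alpha_x)$ is a family
of non-negative integers with sum $a$, and $v^{(\alpha)}$ is the sum of the
distinct tensors of basis vectors in which each $v_x$ occurs $\alpha_x$
times. Comparing bases, we see that a product
$D_{a_1}(U_1)\otimes\dots\otimes D_{a_m}(U_m)$ is the module of
$\Sigma_{a_1}\times\dots\times\Sigma_{a_m}$-invariants in
$U_1^{\otimes a_1}\otimes\dots\otimes U_m^{\otimes a_m}$. In particular
$D_{a+b}(V)\subset D_a(V)\otimes D_b(V)$, and
\begin{equation}\label{eq:coproduct}
v^{(\gamma)}=\sum_{\alpha+\beta=\gamma}v^{(\alpha)}\otimes v^{(\beta)},
\end{equation}
where $\alpha$ has sum $a$ and $\beta$ has sum $b$.

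Let $E$ be the algebra of $n\times n$ matrices over $R$, with matrix units
$e_{st}$, and let $T$ be the subalgebra of upper triangular matrices.

\begin{definition}
The \emph{Schur algebra} and the \emph{Borel-Schur algebra} are the
subalgebras $S_R(n,r)=D_r(E)$ and $S^+_R(n,r)=D_r(T)$ of $E^{\otimes r}$.
We abbreviate them to $S$ and $S^+$ when $r$ is understood.
\end{definition}

Since $E^{\otimes r}=\End_R((R^n)^{\otimes r})$, we have
$S=\End_{R\Sigma_r}((R^n)^{\otimes r})$, as in \cite{sy}. The basis of orbit
sums of $S$ consists of the elements $\xi_\omega=e^{(\omega)}$, where $\omega$
is an $n\times n$ matrix of non-negative integers with sum $r$. Those with
$\omega$ upper triangular form a basis of $S^+$. The elements
$\xi_\mu=\xi_{\diag(\mu)}$, $\mu\in\Lambda(n;r)$, are orthogonal idempotents
with sum $1$. If $\omega$ has row sums $\mu$ and column sums $\nu$, then
$\xi_\omega=\xi_\mu\xi_\omega\xi_\nu$.

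For $\lambda\in\Lambda(n;r)$, let $\chi_\lambda(x)$ be the coefficient of
$\xi_\lambda$ in $x\in S^+$. The map $\chi_\lambda\colon S^+\to R$ is an
algebra homomorphism. Indeed, it is the restriction of a tensor product of
the homomorphisms $T\to R$, $t\mapsto t_{jj}$, with the $j$-th taken
$\lambda_j$ times. We denote by $R_\lambda$ the left $S^+$-module $R$ with
action given by $\chi_\lambda$.

\begin{definition}
For $\lambda\in\Lambda^+(n;r)$, the \emph{Weyl module} is
$W^R_\lambda=S\otimes_{S^+}R_\lambda$.
\end{definition}

\section{The reduced bar resolution}
\label{sec:bar}

We now recall the complexes of \cite{sy} and express their homology by means
of $\Tor$.

Put $L=\bigoplus_\mu R\xi_\mu$ and $J=\bigcap_\mu\ker\chi_\mu$, so that
$S^+=L\oplus J$. The ideal $J$ is spanned by the $\xi_\omega$ with $\omega$
upper triangular and not diagonal. If such an $\omega$ has row sums $\mu$ and
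column sums $\nu$, then
$\sum_{s\le t}(\mu_s-\nu_s)=\sum_{s\le t<u}\omega_{su}$. Hence the free
$R$-module $\xi_\mu J\xi_\nu$ is zero unless $\mu\sdom\nu$.

For $\lambda\in\Lambda(n;r)$ and $k\ge0$, set
\[
B_k^+(R_\lambda)=S^+\otimes_L J\otimes_L\dots\otimes_L J\otimes_L R_\lambda
\qquad(k\text{ factors }J),
\]
with augmentation $x_0\otimes1\mapsto\chi_\lambda(x_0)$ onto $R_\lambda$ and
differential
\[
\partial(x_0\otimes\dots\otimes x_k\otimes1)
=\sum_{t=0}^{k-1}(-1)^t\,x_0\otimes\dots\otimes x_tx_{t+1}\otimes\dots
\otimes x_k\otimes1 .
\]
The augmented complex is exact. A contracting homotopy is given by
$1\mapsto1\otimes1$ on $R_\lambda$ and by
$x_0\otimes y\mapsto1\otimes\bar x_0\otimes y$ in degrees $k\ge0$, where
$\bar x_0$ is the component of $x_0$ in $J$. To check this, take $x_0=1$ and
$x_0\in J$ separately. Inserting the idempotents, we get
$B_0^+(R_\lambda)=S^+\xi_\lambda$ and, for $k\ge1$,
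\begin{equation}\label{eq:bar}
B_k^+(R_\lambda)=\bigoplus_{\mu^1\sdom\dots\sdom\mu^k\sdom\lambda}
S^+\xi_{\mu^1}\otimes\xi_{\mu^1}J\xi_{\mu^2}\otimes\dots\otimes
\xi_{\mu^k}J\xi_\lambda .
\end{equation}
Thus $B^+_*(R_\lambda)$ is a finite projective resolution of $R_\lambda$ by
direct sums of modules $S^+\xi_\mu$ with $\mu\dom\lambda$.

\begin{definition}
For $\lambda\in\Lambda^+(n;r)$, put
$B_*(W^R_\lambda)=S\otimes_{S^+}B^+_*(R_\lambda)$, with the induced
augmentation onto $W^R_\lambda$.
\end{definition}

By a \emph{module of degree $r$} we mean a right $S^+_R(n,r)$-module $M$. Its
\emph{weights} are the $\mu\in\Lambda(n;r)$ with $M\xi_\mu\ne0$. For
$\lambda\in\Lambda(n;r)$ we write
\[
H_k(M,\lambda)=\Tor_k^{S^+}(M,R_\lambda)
=H_k\bigl(M\otimes_{S^+}B^+_*(R_\lambda)\bigr).
\]
So the homology of $B_*(W^R_\lambda)$ is $H_*(S,\lambda)$. Besides the long
exact sequence, we need three facts.
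\begin{itemize}
\item[(H1)] If no weight $\mu$ of $M$ satisfies $\mu\dom\lambda$, then
$H_*(M,\lambda)=0$. Indeed, the complex $M\otimes_{S^+}B^+_*(R_\lambda)$ is
zero.
\item[(H2)] The module $P(\mu)=\xi_\mu S^+$ is projective, and
$P(\mu)\otimes_{S^+}R_\lambda=\xi_\mu R_\lambda$. So
$H_k(P(\mu),\lambda)=0$ unless $k=0$ and $\mu=\lambda$.
\item[(H3)] If $F_*\to M$ is a resolution with $H_k(F_j,\lambda)=0$ for all
$k>0$ and all $j$, then $H_*(M,\lambda)$ is the homology of the complex
$H_0(F_*,\lambda)$. This is the usual dimension shifting
\cite[\S2.4]{weibel}. In particular, if $H_*(F_j,\lambda)=0$ for all $j$,
then $H_*(M,\lambda)=0$.
\end{itemize}

\section{Tensor products}
\label{sec:tensor}

In this section we write the projective modules as tensor products of
divided powers, and establish the exact sequence used in the rest of the
paper.

Let $C$ be one of the algebras $T$, $E$, or
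\[
T_i=T+Re_{i+1,i}\qquad(1\le i<n).
\]
Since $D_{a+b}(C)$ is a subalgebra of $D_a(C)\otimes D_b(C)$, the tensor
product of a right $D_a(C)$-module and a right $D_b(C)$-module is a right
$D_{a+b}(C)$-module. This product is associative, and it is compatible with
restriction from $C$ to $T$. By \eqref{eq:coproduct}, the flip
$M\otimes N\to N\otimes M$ is a module isomorphism, so we may reorder tensor
factors freely. Again by \eqref{eq:coproduct}, each weight of $M\otimes N$ is
the sum of a weight of $M$ and a weight of $N$.

Let $v_1,\dots,v_n$ be the standard basis of the module of row vectors, on
which $E$ acts from the right. Put
\[
V_j=Rv_j+\dots+Rv_n\quad(1\le j\le n),\qquad V_{n+1}=0,\qquad
Q_i=V_i/V_{i+1}.
\]
Whenever $V_j$ is stable under $C$, the divided power $D_a(V_j)$ is a
$D_a(C)$-submodule of $V_j^{\otimes a}$. Every $V_j$ is stable under $T$, and
$V_j$ is stable under $T_i$ if $j\neq i+1$. The basis vector $v^{(\alpha)}$
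has weight $\alpha$, so the weights of $D_a(V_j)$ have zero entries in the
positions before $j$. The module $Q_i$ has degree $1$, rank $1$ and weight
$\eps_i$.

\begin{proposition}\label{rows}
Let $U_s\subset V_1$ be the set of $s$-th rows of matrices in $C$. For
$\mu\in\Lambda(n;r)$ there is an isomorphism of right $D_r(C)$-modules
\[
\xi_\mu D_r(C)\cong D_{\mu_1}(U_1)\otimes\dots\otimes D_{\mu_n}(U_n).
\]
\end{proposition}

\begin{proof}
The right $C^{\otimes r}$-module $\xi_\mu C^{\otimes r}$ is the direct sum of
the submodules $e_{s_1s_1}C\otimes\dots\otimes e_{s_rs_r}C$, taken over the
sequences $(s_1,\dots,s_r)$ in which each $s$ occurs $\mu_s$ times. The group
$\Sigma_r$ permutes these summands transitively. The summand given by the
weakly increasing sequence is
$U_1^{\otimes\mu_1}\otimes\dots\otimes U_n^{\otimes\mu_n}$, and its stabilizer
is $\Sigma_{\mu_1}\times\dots\times\Sigma_{\mu_n}$. Projection onto this
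summand therefore identifies
$(\xi_\mu C^{\otimes r})^{\Sigma_r}=\xi_\mu D_r(C)$ with the invariants of the
stabilizer in the summand.
\end{proof}

For $C=T$ and $C=E$ we obtain isomorphisms of modules of degree $r$:
\begin{align}
P(\mu)&\cong D_{\mu_1}(V_1)\otimes D_{\mu_2}(V_2)\otimes\dots\otimes
D_{\mu_n}(V_n),\label{eq:P}\\
\xi_\mu S&\cong D_{\mu_1}(V_1)\otimes D_{\mu_2}(V_1)\otimes\dots\otimes
D_{\mu_n}(V_1).\label{eq:S}
\end{align}
For $C=T_i$ we obtain the product in \eqref{eq:P} with $V_{i+1}$ replaced by
$V_i$.

\begin{proposition}\label{ses}
For $a\ge1$ and $1\le i\le n$ there is an exact sequence of modules of degree
$a$
\begin{equation}\label{eq:ses}
0\to D_a(V_{i+1})\to D_a(V_i)\to D_{a-1}(V_i)\otimes Q_i\to0 .
\end{equation}
It splits over $R$, and so stays exact when tensored with any module.
\end{proposition}

\begin{proof}
Compose the inclusion $D_a(V_i)\subset D_{a-1}(V_i)\otimes V_i$ with the map
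induced by $V_i\to Q_i$. By \eqref{eq:coproduct}, this homomorphism sends
$v^{(\alpha)}$ to $v^{(\alpha-\eps_i)}\otimes(v_i+V_{i+1})$ if $\alpha_i>0$,
and to $0$ otherwise. The former elements form a basis of the target, and the
$v^{(\alpha)}$ with $\alpha_i=0$ form a basis of $D_a(V_{i+1})$.
\end{proof}

\section{Lowering a weight}
\label{sec:two}

Here we prove the two results that control the last term of \eqref{eq:ses}.
In neither of them is $\lambda$ assumed to be a partition.

\begin{proposition}\label{shift}
Let $\lambda\in\Lambda(n;r)$ with $\lambda_i>0$, and let $M$ be a module of
degree $r-1$. Then
\[
H_k(M\otimes Q_i,\lambda)\cong H_k(M,\lambda-\eps_i)\qquad\text{for all }k\ge0 .
\]
\end{proposition}

\begin{proof}
Identify $M\otimes Q_i$ with $M$ as an $R$-module. By \eqref{eq:coproduct},
$\xi_\omega$ acts on it as $\xi_{\omega-\diag(\eps_i)}$ if $\omega_{ii}>0$,
and as zero if $\omega_{ii}=0$. In the second case
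$\chi_\lambda(\xi_\omega)=0$ as well, because $\lambda_i>0$. Hence both
$H_0(M\otimes Q_i,\lambda)$ and $H_0(M,\lambda-\eps_i)$ are the quotient of
$M$ by the span of the elements $mx-\chi_{\lambda-\eps_i}(x)m$, with $m\in M$
and $x\in S^+_R(n,r-1)$. This gives the isomorphism for $k=0$, naturally in
$M$.

Now resolve $M$ by direct sums of modules $P(\mu)$, and tensor the resolution
with $Q_i$. By (H3) and the case $k=0$, it is enough to show that
$H_k(P(\mu)\otimes Q_i,\lambda)=0$ for $k>0$. Put
\[
X=\bigotimes_{s<i}D_{\mu_s}(V_s),\qquad
N=D_{\mu_i+1}(V_{i+1})\otimes\bigotimes_{s>i}D_{\mu_s}(V_s).
\]
Applying \eqref{eq:ses} to the $i$-th factor of $P(\mu+\eps_i)$ in
\eqref{eq:P}, we get an exact sequence
\[
0\to X\otimes N\to P(\mu+\eps_i)\to P(\mu)\otimes Q_i\to0 .
\]
By (H2), it remains to prove that $H_*(X\otimes N,\lambda)=0$.

All weights $\nu$ of $N$ satisfy $\nu_1=\dots=\nu_i=0$. Any module with this
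property is a quotient of a direct sum of modules $P(\nu)$ with
$\nu_1=\dots=\nu_i=0$. By \eqref{eq:P}, this direct sum has the same property,
and hence so does the kernel of the quotient map. Thus $N$ has a resolution by
direct sums of such $P(\nu)$. As $X$ is free over $R$, tensoring with $X$
gives a resolution of $X\otimes N$ by direct sums of the modules
\[
X\otimes P(\nu)\cong P(\mu_1,\dots,\mu_{i-1},0,\nu_{i+1},\dots,\nu_n).
\]
Since $\lambda_i>0$, the weight on the right differs from $\lambda$. So
$H_*(X\otimes N,\lambda)=0$ by (H2) and (H3).
\end{proof}

\begin{proposition}\label{wall}
Let $1\le i<n$, and let $\lambda\in\Lambda(n;r)$ satisfy
$\lambda_{i+1}=\lambda_i+1$. If $M$ is the restriction to $S^+$ of a right
$D_r(T_i)$-module, then $H_*(M,\lambda)=0$.
\end{proposition}

\begin{proof}
The module $M$ has a resolution by direct sums of modules $\xi_\mu D_r(T_i)$.
By (H3) and Proposition~\ref{rows}, we may therefore assume that $M$ is one of
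the modules
\[
M_{a,b}=Z\otimes D_a(V_i)\otimes D_b(V_i),\qquad\text{where }
Z=\bigotimes_{s\ne i,\,i+1}D_{\mu_s}(V_s).
\]
Keep $Z$ and $a+b$ fixed, and put
\[
P_{a,b}=Z\otimes D_a(V_i)\otimes D_b(V_{i+1}).
\]
By \eqref{eq:P}, this is a module $P(\nu)$ with $(\nu_i,\nu_{i+1})=(a,b)$. So
(H2) gives $H_*(P_{a,b},\lambda)=0$ unless $b=a+1$.

Since $M_{a,b}\cong M_{b,a}$, we may assume $a\ge b$. Suppose $b\ge1$. Apply
\eqref{eq:ses} to the factor $D_b(V_i)$ of $M_{a,b}$, and to the factor
$D_{a+1}(V_i)$ of $M_{a+1,b-1}$. After reordering factors, we obtain two exact
sequences with the same last term:
\[
\begin{array}{ccccccccc}
0&\to&P_{a,b}&\to&M_{a,b}&\to&M_{a,b-1}\otimes Q_i&\to&0,\\[1ex]
0&\to&P_{b-1,a+1}&\to&M_{a+1,b-1}&\to&M_{a,b-1}\otimes Q_i&\to&0.
\end{array}
\]
As $b\ne a+1$, the functor $H_*(-,\lambda)$ vanishes on both first terms.
Hence $H_*(M_{a,b},\lambda)\cong H_*(M_{a+1,b-1},\lambda)$. Repeating this
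step, we arrive at $M_{a+b,0}=P_{a+b,0}$, and $H_*(P_{a+b,0},\lambda)=0$.
\end{proof}

\section{Induction to the Schur algebra}
\label{sec:induction}

In this section we prove the main result. We begin with a more general
statement, which is suited to an inductive proof.

\begin{proposition}\label{flag}
Let $M=D_{a_1}(V_{j_1})\otimes\dots\otimes D_{a_m}(V_{j_m})$, where
$a_1+\dots+a_m=r$ and $1\le j_s\le n+1$. For every $\lambda\in\Lambda^+(n;r)$
we have $H_k(M,\lambda)=0$ for $k>0$, and $H_0(M,\lambda)$ is a free
$R$-module.
\end{proposition}

\begin{proof}
We use induction on $\sum_s a_s(n+1-j_s)$, for all $r$ and $\lambda$ at once.
Discard the factors with $a_s=0$. If no factor is left, then $r=0$ and
$M=S^+=R$, and the claim is clear. Otherwise let $i$ be the largest of the
$j_s$. If $i=n+1$, then $M=0$. So assume $i\le n$, and write
$M\cong N\otimes D_a(V_i)$, where $a\ge1$ and $N$ is the product of the other
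factors. Put
\[
M'=N\otimes D_a(V_{i+1}),\qquad M''=N\otimes D_{a-1}(V_i).
\]
The inductive hypothesis applies to both $M'$ and $M''$, and \eqref{eq:ses}
gives an exact sequence
\[
0\to M'\to M\to M''\otimes Q_i\to0 .
\]
In view of the long exact sequence, it suffices to show that
$H_k(M''\otimes Q_i,\lambda)$ is zero for $k>0$ and free for $k=0$.

Suppose that $\lambda_i=0$. As $\lambda$ is a partition, we have
$\lambda_1+\dots+\lambda_{i-1}=r$, so every $\mu\dom\lambda$ has $\mu_i=0$.
But every weight of $M''\otimes Q_i$ has a positive $i$-th entry. Thus
$H_*(M''\otimes Q_i,\lambda)=0$ by (H1).

Suppose now that $\lambda_i>0$. By Proposition~\ref{shift},
\[
H_*(M''\otimes Q_i,\lambda)\cong H_*(M'',\lambda-\eps_i).
\]
If $\lambda-\eps_i$ is a partition, the inductive hypothesis finishes the
proof. If it is not, then $i<n$ and $\lambda_i=\lambda_{i+1}$, so the
$(i+1)$-st entry of $\lambda-\eps_i$ exceeds the $i$-th by one. By the choice
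of $i$, the factors of $M''$ involve only modules $V_j$ with $j\le i$, and
these are stable under $T_i$. Hence $M''$ is the restriction of a
$D_{r-1}(T_i)$-module, and $H_*(M'',\lambda-\eps_i)=0$ by
Proposition~\ref{wall}.
\end{proof}

\begin{theorem}[{Santana--Yudin \cite[Theorem~5.2]{sy}}]\label{main}
For every commutative ring $R$, all $n$ and $r$, and every
$\lambda\in\Lambda^+(n;r)$, the complex $B_*(W^R_\lambda)$ is a finite
projective resolution of the $S_R(n,r)$-module $W^R_\lambda$. Moreover,
$W^R_\lambda$ is free over $R$.
\end{theorem}

\begin{proof}
By \eqref{eq:bar}, the complex is finite, and its terms are direct sums of the
projective modules $S\otimes_{S^+}S^+\xi_\mu\cong S\xi_\mu$. Its homology is
\[
H_*(S,\lambda)=\bigoplus_{\mu\in\Lambda(n;r)}H_*(\xi_\mu S,\lambda).
\]
By \eqref{eq:S} and Proposition~\ref{flag}, this vanishes in positive degrees
and is free over $R$ in degree zero. Finally, the augmentation identifies the
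homology in degree zero with $S\otimes_{S^+}R_\lambda=W^R_\lambda$, by right
exactness of the tensor product.
\end{proof}

\begin{remark}
The proof of Proposition~\ref{rows}, with columns in place of rows, gives
$S\xi_\mu\cong D_{\mu_1}(R^n)\otimes\dots\otimes D_{\mu_n}(R^n)$ as left
$S$-modules. Also, the terms in \eqref{eq:bar} and the products of the
$\xi_\omega$ are defined over $\Z$, so that
$B_*(W^R_\lambda)\cong B_*(W^\Z_\lambda)\otimes_\Z R$. The resolution is
therefore of the kind sought in \cite{ab}.
\end{remark}

\begin{remark}
Let $n\ge r$ and $\delta=(1^r,0^{n-r})$. Multiplication by the idempotent
$\xi_\delta$ is exact, so $\xi_\delta B_*(W^R_\lambda)$ is a resolution of
$\xi_\delta W^R_\lambda$ over $\xi_\delta S\xi_\delta\cong R\Sigma_r$. In
\cite[Theorem~7.2]{sy} this complex is identified with the one constructed by
Boltje and Hartmann. Together with that identification, which we do not
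repeat, Theorem~\ref{main} yields \cite[Conjecture~3.4]{bh}.
\end{remark}

\end{document}
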